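\documentclass[letterpaper,12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Phalf}[1]{P_{1/2}(#1)}
\newcommand{\grid}{\mathcal{P}_n^d}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\def\Pr{\mathbb{P}}

\begin{document}

\title[Pebbling Thresholds on Grids]{A Short Proof of the Pebbling Threshold for Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In $\q$-pebbling on the grid $[n]^d$, a move in the $i$th direction takes $q_i$ pebbles off a vertex and delivers one of them to an adjacent vertex. A configuration is solvable if every vertex can be reached by such moves. Bushaw and Kettle found, up to a constant factor, how many pebbles are needed for a uniformly random configuration to be solvable.

We give a short, self-contained proof of their theorem, for every $d$ and $\q$. The main tool is a rescaling of independent exponential random variables, which estimates from both sides the probability that a vertex is hard to reach. No configurations are counted, and no second moment is computed.
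\end{abstract}

\keywords{pebbling, grids, threshold, small deviations}

\maketitle

\section{History and Definitions}

Graph pebbling entered the literature with a 1989 paper of Chung~\cite{Chung}, who followed up an idea of Lagarias and Saks for attacking a zero-sum problem in number theory. In the basic game, two pebbles must be picked up from a vertex in order to put one down on a neighbor. Chung also studied products of paths in which the price of a move depends on its direction, and that is the game played here.

Fix $d\ge1$ and a vector $\q=(q_1,\ldots,q_d)$ of integers $q_i\ge2$. The grid $\grid$ has vertex set $V=[n]^d$, and two vertices are adjacent \emph{in direction $i$} if they differ by one in coordinate $i$ and agree elsewhere. A \emph{configuration} is a function $D:V\to\Z_{\ge0}$ giving the number of pebbles on each vertex, and $|D|$ is the total number of pebbles. A \emph{$\q$-pebbling move} in direction $i$ removes $q_i$ pebbles from a vertex and adds one pebble to a vertex adjacent to it in that direction.

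We say that $D$ is \emph{$v$-solvable} if some sequence of moves, possibly empty, leaves a pebble on $v$. It is \emph{solvable} if this is true for all $v\in V$.

\section{Results}

Our subject is the random version of the game, introduced by Czygrinow, Eaton, Hurlbert, and Kayll~\cite{CEHK}. Let $p(k)$ be the probability that a configuration chosen uniformly from those with $k$ pebbles is solvable, and put
$$\Phalf{\grid}:=\min\left\{k\mid p(k)\ge\tfrac12\right\}.$$

For the basic game, Bekmetjev, Brightwell, Czygrinow, and Hurlbert~\cite{BBCH} proved that every graph sequence has a weak threshold, and Czygrinow and Hurlbert~\cite{CH06} placed the threshold for grids at $n^d\exp\left(\Theta\left((\log n)^{1/(d+1)}\right)\right)$. For paths, the bounds in \cite{WSJG,CH08} were sharpened by Moews~\cite{Moews}, who found the order of magnitude $n2^{\sqrt{\log_2n}}/\sqrt{\log_2n}$. The general result, which we reprove, is due to Bushaw and Kettle~\cite[Theorem 1]{BK}.

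\begin{thm}\label{main}
Fix $d$ and $\q$. For $\q$-pebbling on $\grid$, as $n\to\infty$,
$$\Phalf{\grid}=n^d\exp\left(\left(\frac{(d+1)!\log n\prod_i\log q_i}{2}\right)^{\frac1{d+1}}-\frac{d\log\log n}{d+1}+O(1)\right).$$
\end{thm}

The proof also shows that $p(k)$ passes from $o(1)$ to $1-o(1)$ within a constant factor of this value.

The argument in \cite{BK} counts the low-weight configurations near a vertex. This calls for lattice point bounds in simplices of growing dimension, and for separate estimates of the size of a ball, of the product of the weights inside it, and of the sum of the weights outside it. The lower bound then uses a second moment calculation, a bound on the largest pile, and a division of the grid into three zones. For $2$-pebbling on paths, Moews~\cite{Moews} instead analyzes the exact distribution function of a series of exponential variables, by way of theta functions.

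The simplification here is Lemma~\ref{tail}. It treats near and far vertices together, and obtains upper and lower bounds from one ratio of densities. All that remains of the geometry is a single sum, which we compare with the volume of a simplex.

Several ingredients are borrowed. The weight criterion behind Lemma~\ref{weight} is from \cite{BK}, as are the ideas of sorting vertices by how many of their coordinates are far from the boundary, and of seeking an unreachable vertex along one edge of the grid. Passing to independent piles by rounding down exponential variables (Lemma~\ref{model}), and then testing disjoint blocks, follows \cite{Moews}. The rescaling in Lemma~\ref{tail} is a form of exponential tilting, a standard method for small deviations of positive series (see, e.g., \cite{Lifshits}). We prove everything that we use, apart from Markov's inequality and the weak law of large numbers.

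\section{The Weak Threshold for Grids}

Throughout, $N=n^d$, logarithms are natural, $y_+=\max(y,0)$, and implied constants depend only on $d$ and $\q$. For $x\in\mathbb{R}^d$ we set
$$\|x\|=\sum_{i=1}^d|x_i|\log q_i,$$
so that a pebble on $w$ is worth $e^{-\|w-v\|}$ pebbles on $v$. Since $\log q_i>2/3$, for every $r\ge1$ we have
\begin{equation}\label{geom}
\sum_{x\in\Z^d}e^{-\|x\|/r}=\prod_{i=1}^d\left(1+\frac2{q_i^{1/r}-1}\right)\le\prod_{i=1}^d\left(1+\frac{2r}{\log q_i}\right)\le(4r)^d.
\end{equation}

We begin by making the piles independent. Let $(E_w)_{w\in V}$ be independent exponential random variables of mean $1$, and let $T=\sum_wE_w$. By the law of large numbers, with high probability
\begin{equation}\label{lln}
\tfrac34N\le T\le2N.
\end{equation}
For $\lambda>0$, define a random configuration by $D_\lambda(w)=\lfloor\lambda E_w\rfloor$. For real $k\ge0$, we read $p(k)$ as $p(\lfloor k\rfloor)$.

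\begin{lem}\label{model}
The function $p$ is nondecreasing, and for $\lambda=\lambda(n)\ge4$,
$$p(\lambda N/2)-o(1)\le\Pr(D_\lambda\text{ is solvable})\le p(2\lambda N)+o(1).$$
\end{lem}

\begin{proof}
Take a uniform configuration $D$ of $k$ pebbles and, as in P\'olya's urn, add one pebble, choosing the vertex $w$ with probability $(D(w)+1)/(k+N)$. A given configuration $D'$ of $k+1$ pebbles arises with probability proportional to $\sum_wD'(w)=k+1$, so the result is again uniform. An extra pebble cannot destroy solvability, and hence $p(k)\le p(k+1)$.

Next, $\Pr(D_\lambda=D)=(1-e^{-1/\lambda})^Ne^{-|D|/\lambda}$ depends only on $|D|$. Thus $D_\lambda$ is uniform given its size, and $\Pr(D_\lambda\text{ is solvable})=\mathbb{E}\,p(|D_\lambda|)$. Finally, $\lambda T-N\le|D_\lambda|\le\lambda T$, so \eqref{lln} implies $\lambda N/2\le|D_\lambda|\le2\lambda N$.
\end{proof}

For $v\in V$ and $S\subseteq V$, let
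$$X(v,S)=\sum_{w\in S}e^{-\|w-v\|}E_w.$$
Up to a constant factor, $1/X(v,V)$ is the value of $\lambda$ at which $v$ becomes reachable. To state this, write $Q=\max_iq_i$.

\begin{lem}\label{weight}
If $\lambda X(v,V)<1$, then $D_\lambda$ is not $v$-solvable. If $\lambda X(v,V)>4^dQ$, then $D_\lambda$ is $v$-solvable.
\end{lem}

\begin{proof}
Give a configuration $D$ the weight $W(D)=\sum_wD(w)e^{-\|w-v\|}$. By \eqref{geom} with $r=1$,
$$\lambda X(v,V)-4^d\le W(D_\lambda)\le\lambda X(v,V).$$
A move towards $v$ preserves the weight, and any other move lowers it. A pebble on $v$ has weight $1$, and the first claim follows.

For the second, we have $W(D_\lambda)>4^d(Q-1)$. Make moves towards $v$ until none is available; this happens eventually, since each move loses a pebble. Now every $w\ne v$ holds at most $Q-1$ pebbles, so these vertices carry weight at most $4^d(Q-1)$ in total. The remaining weight must be on $v$.
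\end{proof}

We therefore need the probability that $X(v,S)$ is very small, which is the content of our main lemma. For $R\ge1$, define
$$\Phi_R(v,S)=\sum_{w\in S}\bigl(R-\|w-v\|\bigr)_+\qquad\text{and}\qquad\eps_R=6(4R)^de^{-R}.$$

\begin{lem}\label{tail}
For all $R\ge1$, $v\in V$, and nonempty $S\subseteq V$,
$$\tfrac12\,e^{-\Phi_R(v,S)}\le\Pr\bigl(X(v,S)\le\eps_R\bigr)\le e^{6(4R)^d-\Phi_R(v,S)}.$$
\end{lem}

\begin{proof}
Put $c_w=e^{-\|w-v\|}$ and $s_w=\max(1,e^Rc_w)$, so that $\prod_{w\in S}s_w=e^{\Phi_R(v,S)}$. Let $f$ and $g$ be the joint densities of $(E_w)_{w\in S}$ and of $(E_w/s_w)_{w\in S}$. For $x\in[0,\infty)^S$,
$$\frac{f(x)}{g(x)}=\prod_{w\in S}\frac{e^{-x_w}}{s_we^{-s_wx_w}}=e^{-\Phi_R(v,S)}\exp\left(\sum_{w\in S}(s_w-1)x_w\right).$$
The probability we want is $\int_Bf$, where $B=\{x\in[0,\infty)^S\mid\sum_wc_wx_w\le\eps_R\}$. As $0\le s_w-1\le e^Rc_w$, on $B$ the sum in the exponent lies between $0$ and $e^R\eps_R=6(4R)^d$. Both bounds will therefore follow once we know that $\frac12\le\int_Bg\le1$.

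We have $\min(1,e^y)\le e^{y/R}$ for all real $y$. So, by \eqref{geom}, the mean of $\sum_wc_wx_w$ under $g$ is
$$\sum_{w\in S}\frac{c_w}{s_w}=e^{-R}\sum_{w\in S}\min\left(1,e^{R-\|w-v\|}\right)\le e^{-R}\sum_{w\in S}e^{1-\|w-v\|/R}\le e^{1-R}(4R)^d\le\frac{\eps_R}2.$$
Markov's inequality now gives $\int_Bg\ge\frac12$.
\end{proof}

It remains to estimate $\Phi_R$. Let $b=\sum_i\log q_i$, and for $r\ge0$ let
$$I(r)=\int_{[0,\infty)^d}(r-\|y\|)_+\,dy=\frac{r^{d+1}}{(d+1)!\prod_i\log q_i};$$
the integral is the volume of the simplex in $\mathbb{R}^{d+1}$ given by $y_i\ge0$, $z\ge0$, and $\|y\|+z\le r$. Fix $m=\lceil(\log n)^2\rceil$, with $n$ large enough that $n\ge2m$, and let $t(v)$ be the number of coordinates of $v$ with $m<v_i\le n-m$.

\begin{lem}\label{orthant}
Suppose that $b+1\le R\le m/2$.
\begin{enumerate}
\item[(i)] Every $v\in V$ satisfies $\Phi_R(v,V)\ge2^{t(v)}I(R-b)$.
\item[(ii)] If $v_i=1$ for all $i\ge2$, then $\Phi_R(v,S)\le2I(R+b)$ for every $S\subseteq V$.
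\end{enumerate}
\end{lem}

\begin{proof}
The function $\|\cdot\|$ varies by at most $b$ on a unit cube. Tile $[0,\infty)^d$ by unit cubes, and index them either by their upper corners or by their lower corners. This gives, respectively,
\begin{equation}\label{cubes}
\sum_{x\in\Z_{\ge1}^d}(R-\|x\|)_+\ge I(R-b)\qquad\text{and}\qquad\sum_{x\in\Z_{\ge0}^d}(R-\|x\|)_+\le I(R+b).
\end{equation}
Exactly $2^{t(v)}$ sign vectors $\sigma\in\{\pm1\}^d$ satisfy $v+m\sigma\in V$. If $x\in\Z_{\ge1}^d$ has $\|x\|<R$, then each $x_i\le m$, so $v+(\sigma_ix_i)_{i=1}^d\in V$ for each such $\sigma$. Distinct pairs $(\sigma,x)$ give distinct vertices, and (i) follows from the first bound in \eqref{cubes}. In case (ii), every vertex has the form $v+(\pm x_1,x_2,\ldots,x_d)$ with $x\in\Z_{\ge0}^d$, and the second bound applies.
\end{proof}

We now choose the parameters. Define $L$ by $I(L)=\frac12\log n$; that is,
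$$L=\left(\frac{(d+1)!\log n\prod_i\log q_i}{2}\right)^{\frac1{d+1}}.$$
Since $L^d=\Theta\left((\log n)^{d/(d+1)}\right)$, the quantity $e^{L^d}$ grows faster than every power of $m$. Let $\gamma=(6\cdot4^d+2)\,d!\prod_i\log q_i$. Expanding $(L\pm\gamma)^{d+1}$ gives
\begin{equation}\label{shift}
I(L\pm\gamma)=\tfrac12\log n\pm\bigl(6\cdot4^d+2+o(1)\bigr)L^d.
\end{equation}
We shall take $R=L\pm(b+\gamma)$. For either sign, Lemmas~\ref{tail} and~\ref{orthant} apply when $n$ is large, and
$$\frac1{\eps_R}=\Theta\left(\frac{e^L}{L^d}\right)=\exp\left(L-\frac{d\log\log n}{d+1}+O(1)\right)\longrightarrow\infty.$$
So to prove Theorem~\ref{main} it is enough to show that $\Phalf{\grid}=O(N/\eps_R)$ for one sign, and that $\Phalf{\grid}=\Omega(N/\eps_R)$ for the other.

\begin{proof}[Proof of Theorem~\ref{main}, upper bound]
Let $R=L+b+\gamma$ and $\lambda=4^dQ/\eps_R$. We have $2^{t-1}\ge t$ for every integer $t\ge0$, and $6(4R)^d=(6\cdot4^d+o(1))L^d$. Hence Lemma~\ref{orthant}(i) and \eqref{shift} show that, for large $n$ and all $v\in V$,
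$$\Phi_R(v,V)\ge2^{t(v)}I(L+\gamma)\ge t(v)\log n+6(4R)^d+L^d.$$
By Lemmas~\ref{weight} and~\ref{tail},
$$\Pr(D_\lambda\text{ is not solvable})\le\sum_{v\in V}\Pr\bigl(X(v,V)\le\eps_R\bigr)\le e^{-L^d}\sum_{v\in V}n^{-t(v)}.$$
The last sum factors over the coordinates, and equals $\left(2m+\frac{n-2m}n\right)^d\le(2m+1)^d$. The right-hand side is therefore $o(1)$. By Lemma~\ref{model}, $p(2\lambda N)\to1$, and so $\Phalf{\grid}\le2\lambda N$ for large $n$.
\end{proof}

For the lower bound, we run many independent trials along one edge of the grid.

\begin{proof}[Proof of Theorem~\ref{main}, lower bound]
Let $R=L-b-\gamma$ and $\lambda=1/(3\eps_R)$. For $1\le j\le J=\lfloor n/(2m+1)\rfloor$, put $h_j=j(2m+1)-m$, and let
$$u_j=(h_j,1,\ldots,1)\qquad\text{and}\qquad S_j=\{w\in V\mid|w_1-h_j|\le m\}.$$
By Lemma~\ref{orthant}(ii) and \eqref{shift}, for large $n$ we have $\Phi_R(u_j,S_j)\le2I(L-\gamma)\le\log n-L^d$. Lemma~\ref{tail} then gives
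$$\Pr\bigl(X(u_j,S_j)\le\eps_R\bigr)\ge\frac{e^{L^d}}{2n}.$$
The slabs $S_j$ are disjoint, so these $J$ events are independent. As $J/n\sim1/(2m)$, the probability that none of them occurs is at most $\exp\bigl(-Je^{L^d}/(2n)\bigr)=o(1)$.

Thus, with high probability, \eqref{lln} holds and $X(u_j,S_j)\le\eps_R$ for some $j$. Every $w\notin S_j$ has $e^{-\|w-u_j\|}\le2^{-m}$, so for this $j$,
$$X(u_j,V)\le\eps_R+2^{-m}T\le\eps_R+2^{1-m}N\le2\eps_R.$$
The last step holds for large $n$ because $\eps_R\ge1/n$, while $2^m$ grows faster than every power of $n$. Now $\lambda X(u_j,V)\le\frac23$, and $D_\lambda$ is not $u_j$-solvable by Lemma~\ref{weight}. Lemma~\ref{model} yields $p(\lambda N/2)\to0$. Since $p$ is nondecreasing, $\Phalf{\grid}>\lambda N/2$ for large $n$.
\end{proof}

For paths, both \cite{BK} and \cite{Moews} go on to study the constant hidden in the $O(1)$ term of Theorem~\ref{main}. The argument above gives up constant factors at several points, and does not address that finer question.

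\end{document}
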